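\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ue}{u_\eps}
\newcommand{\En}{E_\eps}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of tightness]{A short proof of tightness for a stochastic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"oger and Weber on the Allen--Cahn equation with transport noise: the diffuse surface area and mean curvature are bounded uniformly in the interface width, the solutions are tight, and their limits are phase indicator functions. In coordinates that move with the noise the solution is differentiable in time. The bounds then follow from a finite-dimensional It\^o formula, and tightness from the Arzel\`a--Ascoli theorem.
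\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Allen--Cahn equation
\begin{gather}
\partial_t\ue\,=\,\Delta\ue-\frac1{\eps^2}F'(\ue) \label{eq:AC}
\end{gather}
models two phases that are separated by a layer of width $\eps$. As $\eps\to0$ the layer shrinks to a hypersurface moving by mean curvature. To approximate a randomly forced version of this motion, R\"oger and Weber \cite{RW13} introduced the Stratonovich equation
\begin{gather}
d\ue\,=\,\Big(\Delta\ue-\frac1{\eps^2}F'(\ue)\Big)dt+\nabla\ue\cdot X(\circ dt,x), \label{eq:sac}
\end{gather}
where $X$ is a random vector field, white in time after differentiation and smooth in space. The equation is posed in a bounded domain $U$ with outer normal $\nu_U$, together with
\begin{gather}
\ue(0,\cdot)=\ue^0\quad\text{in }U,\qquad \nabla\ue\cdot\nu_U=0\quad\text{on }(0,T)\times\partial U. \label{eq:data}
\end{gather}
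Their main theorem bounds all moments of the diffuse surface area and mean curvature uniformly in $\eps$, and shows that the solutions are tight with limits in $BV(U;\{\pm1\})$.

Our aim is a simpler proof of this theorem. Let $\varphi_t$ be the stochastic flow of $-X$. The function $v=\ue\circ\varphi_t$ is differentiable in time, and we use this fact twice. First, in the energy of $\ue=v\circ\varphi_t^{-1}$ the motion of $v$ produces exactly the deterministic dissipation. The noise acts only through the matrix $D\varphi_t$, and a small relative change of this matrix causes a small relative change of the energy density. It\^o terms with second derivatives of $\ue$ therefore never enter the energy balance. Second, the deterministic compactness argument applies to $v$ path by path, and $\varphi_t$ does not depend on $\eps$.

Section \ref{sec:back} compares this approach with earlier work. Sections \ref{sec:prelim} and \ref{sec:res} contain the assumptions and the theorem. We change coordinates in Section \ref{sec:transf} and complete the proof in Section \ref{sec:tight}.

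\section{Background}
\label{sec:back}

\subsection{Deterministic compactness}
Up to a time change, \eqref{eq:AC} is the $L^2$-gradient flow of the \emph{diffuse surface area}
\begin{gather}
\En(u)\,:=\,\int_U\Big(\frac\eps2|\nabla u|^2+\frac1\eps F(u)\Big)dx, \label{eq:energy}
\end{gather}
which Gamma-converges to a multiple of the perimeter \cite{MM77,Mo87}. Compactness in space comes from the observation that $\En(u)$ controls the total variation of $G(u)$, where $G'=\sqrt{2F}$, see \cite{Mo87}. Bronsard and Kohn \cite{BK91} showed that the dissipation of energy in addition makes $t\mapsto G(\ue(t))$ uniformly H\"older continuous in $L^1$. Our Lemma \ref{lem:incr} is their argument, carried out along the flow. For the convergence to mean curvature flow we refer to \cite{ESS92,Il93}.

\subsection{Stochastic perturbations}
The proof in \cite{RW13} works in fixed coordinates. It\^o's formula for $\En(\ue)$ then contains terms that are quadratic in $D^2\ue$ and are not controlled by the dissipation. These are shown to cancel by a long series of integrations by parts. The moment bounds follow from a further integration by parts in the martingale term, the Burkholder--Davis--Gundy inequality, an absorption argument and Gronwall's lemma. Tightness is obtained from a second It\^o formula, for $G(\ue)$, moment estimates for its increments against test functions, and a criterion that reduces tightness to such scalar processes. Chugreeva and Melcher \cite{CM16} adapted the energy computation to the Ginzburg--Landau equation. We are not aware of another proof of the theorem.

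The argument below needs none of these steps. Its only integration by parts is the one that identifies the $L^2$-gradient of $\En$.

The change of coordinates itself is Kunita's method of stochastic characteristics \cite[Chapter 6]{Ku90}. It serves to construct solutions for fixed $\eps$ in \cite{RW13,CM16}, to prove a large deviation principle in \cite{HR15}, and to prove H\"older regularity for parabolic equations with transport noise in \cite{ASV25}. What we add is its use for estimates that are uniform in $\eps$. Two earlier ideas point in this direction. Yip \cite{Yi98} bounds the perimeter in a scheme that alternates between steps of mean curvature flow and of a stochastic flow. R\"oger and Weber remark, after their computation, that the surviving It\^o terms form the second inner variation of $\En$. We take that structure as the starting point.

\section{Assumptions and stochastic flows}
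\label{sec:prelim}

\subsection{Notation and assumptions}
We work in the setting of \cite{RW13}. The set $U\subset\R^n$ is open and bounded with smooth boundary, and $T>0$ is arbitrary. Repeated indices are summed. The potential $F$ is smooth and even, and
\begin{equation}\label{eq:assF}
\begin{split}
&F\geq0,\qquad \{F=0\}=\{\pm1\},\qquad \{F'=0\}=\{0,\pm1\},\\
&F''(0)<0<F''(\pm1),\qquad \liminf_{|r|\to\infty}|r|^{-2-\sigma}F(r)>0\quad\text{for some }\sigma>0.
\end{split}
\end{equation}
The initial data are smooth and deterministic, with
\begin{gather}
\En(\ue^0)\,\leq\,\Lambda\qquad\text{for all }\eps>0. \label{eq:assinit}
\end{gather}
The \emph{diffuse mean curvature} is $w_\eps:=-\eps\Delta\ue+\frac1\eps F'(\ue)$.

Let $G(r):=\int_0^r\sqrt{2F(s)}\,ds$. This is an odd, increasing $C^1$-function. There are constants $\gamma,C>0$ such that for all $r,r'\in\R$
\begin{gather}
F(r)\geq\gamma(|r|-1)^2,\qquad |r-r'|^2\leq C|G(r)-G(r')|,\qquad |G(r)|\leq C(1+F(r)). \label{eq:G}
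\end{gather}
The first inequality is immediate from \eqref{eq:assF}. It implies the second, because at least half of any interval of length $l$ has distance at least $l/8$ from $\{\pm1\}$. For the third, note that $F$ increases on $[1,\infty)$. Hence $G(r)\leq G(1)+r\sqrt{2F(r)}\leq G(1)+\frac12r^2+F(r)$ for $r\geq1$, and the first inequality bounds $r^2$.

\subsection{Stochastic flows}
\label{subsec:flows}
On a filtered probability space satisfying the usual conditions, let $X(t,x)$ be a continuous vector field valued semimartingale with local characteristics $(\tilde a,b)$ in the sense of \cite{Ku90}. Thus $X(t,x)-\int_0^tb(s,x)\,ds$ is a local martingale starting from zero, and
\begin{gather*}
d\langle X_i(\cdot,x),X_j(\cdot,y)\rangle_t\,=\,\tilde a_{ij}(t,x,y)\,dt.
\end{gather*}
We assume that $\tilde a$ is $C^{4,\alpha}$ in $(x,y)$, that $b$ is $C^{3,\alpha}$ in $x$, and that they have compact support in $U\times U$ and $U$, respectively. These norms are bounded by a deterministic constant, uniformly in $t\in[0,T]$; such a bound is also what enters the constants in \cite{RW13}. We extend $X$ by zero to $\R^n$. Finite and infinite sums of Brownian vector fields are both covered.

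Set $A(t,x):=\tilde a(t,x,x)$ and $c_i(t,x):=\partial_{x_j}\tilde a_{ij}(t,x,y)|_{y=x}$. The It\^o form of \eqref{eq:sac} is
\begin{gather}
d\ue\,=\,\Big(-\frac1\eps w_\eps+\frac12A:D^2\ue+\frac12c\cdot\nabla\ue\Big)dt+\nabla\ue\cdot X(dt,x). \label{eq:ito}
\end{gather}
The Stratonovich flow of $-X$ solves the It\^o equation
\begin{gather}
d\varphi_t(x)\,=\,Y(dt,\varphi_t(x)),\quad\varphi_0(x)=x,\qquad Y(t,x):=-X(t,x)+\frac12\int_0^tc(s,x)\,ds. \label{eq:flow}
\end{gather}
We use three standard facts from \cite{Ku90}.

\smallskip
\noindent(K1) \emph{The flow} \cite[Theorem 4.6.5]{Ku90}. Almost surely every $\varphi_t$ is a $C^1$-diffeomorphism of $\R^n$, and $\varphi_t(x)$ and $D\varphi_t(x)$ are continuous in $(t,x)$. Since $\varphi_t=\id$ outside $U$, we have $\varphi_t(U)=U$. By continuity $\det D\varphi_t>0$.

\smallskip
\noindent(K2) \emph{Its Jacobian} \cite[Sections 3.1, 3.3 and 4.6]{Ku90}. Stochastic integrals and brackets may be differentiated with respect to the space variables. In particular $P_t(x):=D\varphi_t(x)$ satisfies
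\begin{gather}
dP_t(x)\,=\,dZ_t(x)\,P_t(x),\qquad Z_t(x):=\int_0^tDY(ds,\varphi_s(x)). \label{eq:jac}
\end{gather}
The matrix $Z(x)$ has drift $D(\frac12c-b)(t,\varphi_t(x))$ and brackets
\begin{gather*}
d\langle Z_{ik}(x),Z_{jl}(y)\rangle_t\,=\,(\partial_{x_k}\partial_{y_l}\tilde a_{ij})(t,\varphi_t(x),\varphi_t(y))\,dt.
\end{gather*}
Both densities are bounded by a deterministic constant.

\smallskip
\noindent(K3) \emph{The It\^o--Wentzell formula} \cite[Theorem 3.3.1]{Ku90}. Let $u(t,x)$ be a continuous $C^2$-valued process and a $C^1$-valued semimartingale whose local characteristics are $C^1$ in each space variable, with pathwise bounded norms. For every continuous semimartingale $\xi$ with values in $U$,
\begin{align*}
d[u(t,\xi_t)]\,=\,{}&u(dt,\xi_t)+\nabla u(t,\xi_t)\cdot d\xi_t+\frac12\partial_i\partial_ju(t,\xi_t)\,d\langle\xi^i,\xi^j\rangle_t\\
&+d\Big\langle\int_0^\cdot\partial_iu(ds,\xi_s),\xi^i\Big\rangle_t.
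\end{align*}

\section{Results}
\label{sec:res}

By a \emph{solution} we mean a continuous $C^3(\overline U)$-valued semimartingale that satisfies \eqref{eq:ito} and \eqref{eq:data}. The main theorem of \cite{RW13}, Theorem 4.2 there, is a statement about such solutions. Their existence and uniqueness for fixed $\eps$ is a separate result \cite[Theorem 4.1]{RW13}, which we do not revisit. The following theorem applies to any family of solutions, and its proof uses no result of \cite{RW13}.

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:prelim}, let $\ue$, $\eps>0$, be solutions of \eqref{eq:sac}, \eqref{eq:data}. Then the following holds for every $p\geq1$.
\begin{enumerate}
\item The diffuse surface area satisfies
\begin{gather*}
\sup_{\eps>0}\Ex\Big[\sup_{0\leq t\leq T}\En(\ue(t))^p\Big]<\infty.
\end{gather*}
\item The diffuse mean curvature satisfies
\begin{gather*}
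\sup_{\eps>0}\Ex\Big[\Big(\int_0^T\!\!\int_U\frac1\eps w_\eps^2\,dx\,dt\Big)^p\Big]<\infty.
\end{gather*}
\item The laws of $\ue$, $0<\eps\leq1$, are tight on $C([0,T];L^2(U))$, and hence on $C([0,T];L^1(U))$. Every sequence $\eps_i\to0$ has a subsequence along which the $u_{\eps_i}$ can be realized on one probability space so that they converge almost surely, in both spaces, to a process $u$. Almost surely $u(t)\in BV(U;\{\pm1\})$ for all $t\in[0,T]$, and
\begin{gather*}
\Ex\Big[\sup_{0\leq t\leq T}\|u(t)\|_{BV(U)}^p\Big]<\infty.
\end{gather*}
\end{enumerate}
\end{theorem}

Tightness in $L^2$, the statement for all times, and the tail bound \eqref{eq:tail} below go slightly beyond \cite{RW13} and need no extra work. In (3) any bounded range of $\eps$ would do. Some bound is necessary, and is implicit in \cite{RW13}, since \eqref{eq:assinit} admits constant initial data that diverge as $\eps\to\infty$.

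\section{Transformation by the flow}
\label{sec:transf}

We fix $\eps>0$ and write $u,w$ for $\ue,w_\eps$. The first lemma is the usual reduction by stochastic characteristics.

\begin{lemma}\label{lem:v}
Almost surely $v(t,x):=u(t,\varphi_t(x))$ belongs to $C^1([0,T];C^1(\overline U))$, and
\begin{gather}
\partial_tv(t,x)\,=\,-\frac1\eps w(t,\varphi_t(x)). \label{eq:v}
\end{gather}
\end{lemma}

\begin{proof}
We apply (K3) with $\xi_t=\varphi_t(x)$, $x\in U$. The first term on its right-hand side is given by \eqref{eq:ito}. By \eqref{eq:ito} and \eqref{eq:flow} the other three are
\begin{gather*}
-\nabla u\cdot X(dt)+\tfrac12c\cdot\nabla u\,dt,\qquad \tfrac12A:D^2u\,dt,\qquad -\big(A:D^2u+c\cdot\nabla u\big)dt,
\end{gather*}
all evaluated at $\varphi_t(x)$. The four terms add up to $-\frac1\eps w\,dt$. By continuity the integrated form of \eqref{eq:v} holds for all $(t,x)$ simultaneously. The right-hand side of \eqref{eq:v} is continuous in $t$ with values in $C^1(\overline U)$, which gives the regularity.
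\end{proof}

Next we express the energy in the new coordinates. For a matrix $P$ with $\det P>0$, $q\in\R^n$ and $r\in\R$ let
\begin{gather*}
f(P,q,r)\,:=\,\det P\,\Big(\frac\eps2|P^{-T}q|^2+\frac1\eps F(r)\Big).
\end{gather*}
The change of variables formula gives
\begin{gather}
\En(z\circ\varphi_t^{-1})\,=\,\int_Uf(P_t,\nabla z,z)\,dx\qquad\text{for all }z\in C^1(\overline U). \label{eq:cov}
\end{gather}
By \eqref{eq:jac} the increments of $P$ have the form $VP$ with a small matrix $V$. We therefore denote by $f^{ik}$ and $f^{ik,jl}$ the first and second partial derivatives of $V\mapsto f(P+VP,q,r)$ at $V=0$, taken with respect to the entries $V_{ik}$ and $V_{jl}$.

\begin{lemma}\label{lem:f}
There is a constant $C_n$, depending only on $n$, such that
\begin{gather*}
|f^{ik}|+|f^{ik,jl}|\,\leq\,C_nf.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\beta(V):=\det(I+V)$ and $B(V):=\beta(V)(I+V)^{-1}(I+V)^{-T}$. With $\bar q:=P^{-T}q$ we have
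\begin{gather*}
f(P+VP,q,r)\,=\,\det P\,\Big(\frac\eps2\,\bar q\cdot B(V)\bar q+\frac1\eps\,\beta(V)F(r)\Big).
\end{gather*}
The functions $\beta$ and $B$ are smooth near $V=0$ and depend only on $n$. Since $F\geq0$, the claim follows.
\end{proof}

\section{Tightness}
\label{sec:tight}

We abbreviate $E_t:=\En(u(t))$ and $\Dis_t:=\int_U\frac1\eps w(t,x)^2\,dx$. By $K\geq1$ we denote a constant that depends only on $n$ and on the bounds in (K2).

\begin{proposition}\label{prop:energy}
There are an adapted process $H$ and a continuous local martingale $M$ such that
\begin{gather}
dE_t+\Dis_t\,dt\,=\,H_t\,dt+dM_t,\qquad |H_t|\leq KE_t,\qquad d\langle M\rangle_t\leq KE_t^2\,dt. \label{eq:balance}
\end{gather}
\end{proposition}

\begin{proof}
Let $e_t(x):=f(P_t(x),\nabla v(t,x),v(t,x))$, so that $E_t=\int_Ue_t\,dx$ by \eqref{eq:cov}. Fix $x$. By Lemma \ref{lem:v} the last two arguments of $f$ are $C^1$ in time and contribute no brackets. The finite-dimensional It\^o formula and \eqref{eq:jac} give
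\begin{gather*}
de_t\,=\,\ell_t\,dt+f^{ik}\,dZ_{ik}+\frac12f^{ik,jl}\,d\langle Z_{ik},Z_{jl}\rangle,\qquad
\ell_t:=\frac{d}{ds}\Big|_{s=t}f(P_t,\nabla v(s),v(s)).
\end{gather*}
By Lemma \ref{lem:f} and (K2) this has the form
\begin{gather}
e_t(x)\,=\,e_0(x)+\int_0^t\big(\ell_s(x)+h_s(x)\big)ds+m_t(x), \label{eq:pointwise}
\end{gather}
where the $m(x)$ are local martingales with $d\langle m(x),m(y)\rangle_t=\kappa_t(x,y)\,dt$, and
\begin{gather*}
|h_t(x)|\leq Ke_t(x),\qquad|\kappa_t(x,y)|\leq Ke_t(x)e_t(y).
\end{gather*}
The densities $h$ and $\kappa$ are jointly measurable by the formulas in (K2), and hence so is $m$.

We integrate \eqref{eq:pointwise} over $U$. For fixed $t$ the curve $s\mapsto v(s)\circ\varphi_t^{-1}$ passes through $u(t)$ at $s=t$, with velocity $\zeta=-\frac1\eps w(t)$ by \eqref{eq:v}. Thus \eqref{eq:cov} and the Neumann condition yield
\begin{align*}
\int_U\ell_t\,dx\,&=\,\frac{d}{ds}\Big|_{s=t}\En\big(v(s)\circ\varphi_t^{-1}\big)\\
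&=\,\int_U\Big(\eps\nabla u\cdot\nabla\zeta+\frac1\eps F'(u)\zeta\Big)dx\,=\,\int_Uw\zeta\,dx\,=\,-\Dis_t.
\end{align*}
This proves the identity in \eqref{eq:balance} with $H_t:=\int_Uh_t\,dx$ and the continuous process $M_t:=\int_Um_t\,dx$. Clearly $|H_t|\leq KE_t$.

Finally, stop when the continuous process $\sup_x(e_t+|\ell_t|)$ exceeds a given large level. By \eqref{eq:pointwise} the stopped processes $m_t(x)$ and $m_t(x)m_t(y)-\int_0^t\kappa_s(x,y)\,ds$ are bounded uniformly in $x$ and $y$, so they are martingales. By Fubini's theorem so are their integrals over $U$ and $U\times U$. Hence $M$ is a local martingale and
\begin{gather*}
d\langle M\rangle_t\,=\,\int_U\int_U\kappa_t(x,y)\,dx\,dy\,dt\,\leq\,KE_t^2\,dt.\qedhere
\end{gather*}
\end{proof}

All remaining estimates are expressed through the single random variable
\begin{gather*}
S_\eps\,:=\,\sup_{0\leq t\leq T}R_t,\qquad R_t:=1+E_t+\int_0^t\Dis_s\,ds.
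\end{gather*}

\begin{proposition}\label{prop:tail}
For all $\eps>0$ and $\lambda>0$,
\begin{gather}
\Prob\big[S_\eps>(1+\Lambda)e^{KT+\lambda}\big]\,\leq\,e^{-\lambda^2/(2KT)}. \label{eq:tail}
\end{gather}
In particular $\sup_{\eps>0}\Ex[S_\eps^p]<\infty$ for every $p\geq1$.
\end{proposition}

\begin{proof}
We have $dR=H\,dt+dM$ and $E\leq R$. Let $N_t:=\int_0^tR_s^{-1}\,dM_s$. By \eqref{eq:balance}, \eqref{eq:assinit} and It\^o's formula for the logarithm,
\begin{gather*}
\log R_t\,\leq\,\log(1+\Lambda)+KT+N_t,\qquad\langle N\rangle_T\,\leq\,KT.
\end{gather*}
The maximal inequality for the positive supermartingale $\exp(\theta N-\frac12\theta^2\langle N\rangle)$ with $\theta=\lambda/(KT)$ gives $\Prob[\sup_{t\leq T}N_t>\lambda]\leq e^{-\lambda^2/(2KT)}$. This proves \eqref{eq:tail}. The moments are bounded because $\int_0^\infty e^{p\lambda-\lambda^2/(2KT)}\,d\lambda<\infty$.
\end{proof}

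We turn to $g_\eps:=G(\ue)$. Since $|\nabla g_\eps|=\sqrt{2F(u)}\,|\nabla u|\leq\frac\eps2|\nabla u|^2+\frac1\eps F(u)$, and by \eqref{eq:G}, we have for all $t\in[0,T]$ and $\eps\leq1$
\begin{gather}
\|\nabla g_\eps(t)\|_{L^1(U)}\leq S_\eps,\qquad\|g_\eps(t)\|_{W^{1,1}(U)}\leq CS_\eps, \label{eq:space}
\end{gather}
where $C$ depends only on $F$ and $U$. To control the increments in time, let $\varphi_{s,t}:=\varphi_t\circ\varphi_s^{-1}$ and
\begin{gather*}
\rho(\delta)\,:=\,\sup_{0\leq t-s\leq\delta}\Big(\|\varphi_{s,t}-\id\|_\infty+\|D\varphi_{s,t}-I\|_\infty\Big),
\end{gather*}
with the operator norm on matrices. This random variable does not depend on $\eps$. By (K1) it tends to zero almost surely as $\delta\to0$.

\begin{lemma}\label{lem:incr}
Let $\eps\leq1$. Almost surely on the event $\{\rho(\delta)\leq\frac12\}$,
\begin{gather*}
\|g_\eps(t)-g_\eps(s)\|_{L^1(U)}\,\leq\,2^nS_\eps\big(\rho(\delta)+\sqrt{2\delta}\big)\qquad\text{whenever }0\leq t-s\leq\delta.
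\end{gather*}
\end{lemma}

\begin{proof}
Let $\psi:\R^n\to\R^n$ be a $C^1$-map with $\psi=\id$ outside $U$ and $\|D\psi-I\|_\infty\leq\frac12$. Then $\psi$ is injective, hence maps $U$ into $U$, and $|\det D\psi|\geq2^{-n}$. Therefore
\begin{gather}
\|z\circ\psi\|_{L^1(U)}\,\leq\,2^n\|z\|_{L^1(U)}\qquad\text{for all }z\in L^1(U). \label{eq:comp}
\end{gather}
We use this first for $\psi_\theta:=\id+\theta(\varphi_{s,t}-\id)$, $0\leq\theta\leq1$. With \eqref{eq:space} we get
\begin{gather*}
\|g_\eps(t)\circ\varphi_{s,t}-g_\eps(t)\|_{L^1}\,\leq\,\rho(\delta)\int_0^1\|(\nabla g_\eps(t))\circ\psi_\theta\|_{L^1}\,d\theta\,\leq\,2^n\rho(\delta)S_\eps.
\end{gather*}
Next, $g_\eps(r)\circ\varphi_{s,r}=G(v(r))\circ\varphi_s^{-1}$. By \eqref{eq:v} and the ordinary chain rule its derivative in $r$ is $-\frac1\eps\big(\sqrt{2F(u(r))}\,w(r)\big)\circ\varphi_{s,r}$. We apply \eqref{eq:comp} with $\psi=\varphi_{s,r}$ and then the Cauchy--Schwarz inequality in space and in time:
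\begin{align*}
\|g_\eps(t)\circ\varphi_{s,t}-g_\eps(s)\|_{L^1}\,&\leq\,2^n\int_s^t\!\!\int_U\frac1\eps\sqrt{2F(u)}\,|w|\,dx\,dr\\
&\leq\,2^n\int_s^t\sqrt{2E_r\Dis_r}\,dr\,\leq\,2^n\sqrt{2\delta}\,S_\eps.
\end{align*}
The claim is the sum of the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both random variables in (1) and (2) are at most $S_\eps^p$, so these statements follow from Proposition \ref{prop:tail}.

We next show that the laws of $g_\eps$, $\eps\leq1$, are tight on $\mathcal X:=C([0,T];L^1(U))$. Given $\eta>0$, choose $L$ with $\sup_\eps\Prob[S_\eps>L]\leq\eta$. For $k\geq1$ choose $0<\delta_k\leq2^{-2k-1}$ with $\Prob[\rho(\delta_k)>2^{-k}]\leq2^{-k}\eta$. By \eqref{eq:space} and Lemma \ref{lem:incr}, with probability at least $1-2\eta$ the path $g_\eps$ belongs to the set of all $g\in\mathcal X$ with
\begin{gather*}
\sup_t\|g(t)\|_{W^{1,1}}\leq CL,\qquad\sup_{|t-s|\leq\delta_k}\|g(t)-g(s)\|_{L^1}\leq2^{n+1-k}L\quad\text{for all }k\geq1.
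\end{gather*}
This set does not depend on $\eps$. It is relatively compact in $\mathcal X$ by the theorems of Rellich and Arzel\`a--Ascoli.

By \eqref{eq:G} the function $G$ is a bijection of $\R$ with $G(0)=0$, and
\begin{gather*}
\|G^{-1}(z)-G^{-1}(z')\|_{L^2(U)}^2\,\leq\,C\|z-z'\|_{L^1(U)}.
\end{gather*}
Thus $g\mapsto G^{-1}(g)$ maps $\mathcal X$ continuously into $C([0,T];L^2(U))$, and the laws of $\ue=G^{-1}(g_\eps)$ are tight on the latter space.

Now let $\eps_i\to0$. By the theorems of Prokhorov and Skorokhod we can pass to a subsequence and to a new probability space on which $g_{\eps_i}\to g$ in $\mathcal X$ almost surely. Then $u_{\eps_i}=G^{-1}(g_{\eps_i})$ converges to $u:=G^{-1}(g)$ in $C([0,T];L^2(U))$. The functionals
\begin{gather*}
\Phi(z):=\sup_t|\nabla z(t)|(U),\qquad\Psi(z):=\sup_t\int_U\big(|G^{-1}(z(t))|-1\big)^2dx
\end{gather*}
are lower semicontinuous on $\mathcal X$; here $|\nabla z(t)|(U)$ is the total variation. On the original probability space $\Phi(g_\eps)\leq S_\eps$ by \eqref{eq:space}, and $\Psi(g_\eps)\leq\eps S_\eps/\gamma$ by \eqref{eq:G}. Fatou's lemma and Proposition \ref{prop:tail} give
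\begin{gather*}
\Ex[\Phi(g)^p]<\infty,\qquad\Ex[\Psi(g)]=0.
\end{gather*}
So almost surely, for every $t$, we have $|u(t)|=1$ almost everywhere in $U$. Since $G$ is odd, $g=G(1)u$. Therefore $\sup_t\|u(t)\|_{BV(U)}=|U|+\Phi(g)/G(1)$, which proves (3).
\end{proof}

\begin{remark}
Continuity in $C^3(\overline U)$ up to $t=0$ requires compatibility of $\ue^0$ with the boundary condition. The theorem remains true if the paths are only continuous in $C^3(\overline U)$ on $(0,T]$ and in $H^1(U)\cap C^0(\overline U)$ on $[0,T]$. Indeed, the arguments above apply on $[t_0,T]$ for any $t_0>0$, with $E_{t_0}$ in place of $\Lambda$. As $t_0\to0$, we recover \eqref{eq:tail} by Fatou's lemma and Lemma \ref{lem:incr} by continuity.
\end{remark}

\end{document}
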